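# Boundaries of Holomorphic Chains in Projective Space and the Rank of a Moment Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to a maximally complex submanifold of $\mathbb P^n$ an infinite matrix of universal polynomials in its moments. The submanifold bounds a holomorphic chain if and only if the ranks of the finite sections of this matrix grow at most linearly, and the rate of growth is the least number of sheets of such a chain. This removes the positivity hypothesis, the unknown polynomials and the general position assumption from a theorem of Harvey and Lawson.

**Table of Contents**

1. Introduction
2. Statement of the Problem
3. Discussion of the Main Result
4. The Line Bundle of a Moment Sequence
5. A Kronecker Theorem in Two Variables
6. The Minimal Solution
7. Curves in $\mathbb P^n$
8. Boundaries of Higher Dimension
9. The General Result
10. Sharpness
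11. The Relation to Dolbeault–Henkin and Walker

## §1. Introduction.

Which compact oriented submanifolds $M^{2p-1}$ of complex projective space are boundaries of holomorphic $p$-chains? Maximal complexity is necessary. In $\mathbb C^n$ it is also sufficient when $p>1$, while a curve bounds exactly when its moments vanish (Wermer [We], Harvey–Lawson [HL₁]). Linear conditions still suffice for chains which avoid a linear subspace $\Lambda$ of codimension $p$ [HL₂].

A general chain in $\mathbb P^n$ meets $\Lambda$ in sheets which are not known in advance, and it can be altered by any algebraic cycle. The general criteria therefore call for auxiliary objects. Dolbeault and Henkin [DH] ask that a Cauchy–Radon transform of $M$ be a signed sum of shock waves; see also Dinh [Di₁], [Di₂] and Sarkis [S]. Harvey and Lawson [HL₃] fix a projection in good position and treat chains which are positive and $\ell$-sheeted over a point. Their equations involve the moments of $M$ together with finitely many unknown polynomials. For plane curves, Walker [Wa₁] eliminated the unknowns from a sum of shock waves of bounded degree. Here we give a criterion for arbitrary chains, in every dimension and codimension, which involves the moments alone.

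**The Main Result.** *Let $M^{2p-1}\subset\mathbb P^n$ be maximally complex, and let $\Lambda$ be any linear subspace of codimension $p$ disjoint from $M$. The moments of $M$ determine explicit square matrices of size $\binom{k+2}{2}$, $k\geq0$, with ranks $r_k$. Then $M$ bounds a holomorphic $p$-chain if and only if $r_k=O(k)$. Moreover, $\lim r_k/k$ is the least number of sheets at $\Lambda$ of such a chain.*

The same matrix gives the positive case of [HL₃] in closed form: a certain finite set of its columns must be linearly dependent. The precise statements are in §3, and §10 shows that the linear threshold is sharp.

The model is Kronecker's characterization of rational functions by the rank of a Hankel matrix. The moments define a line bundle on the formal neighborhood of a line in the plane, and our matrix is the obstruction to extending its sections (§4). Linear growth of the rank forces this bundle to have a meromorphic section (§5). The divisor of a suitably chosen section is then the germ of the desired chain (§§6–8).

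## §2. Statement of the Problem.

Throughout, $1\le p<n$ and $M\subset\mathbb P^n$ is a compact oriented submanifold of dimension $2p-1$, of class $C^1$ if $p=1$ and of class $C^2$ if $p>1$. We assume that $M$ is **maximally complex**: each tangent space contains a complex subspace of dimension $p-1$. A **holomorphic $p$-chain** is a locally finite integer combination of irreducible $p$-dimensional analytic subvarieties. We say that $M$ **bounds** $T$ if $T$ is such a chain in $\mathbb P^n-M$, has finite mass, and satisfies $\partial T=M$ as currents.

Fix a linear subspace $\Lambda$ of codimension $p$ which misses $M$. Put $m=n-p+1$ and choose homogeneous coordinates $[z:w]$, with $z\in\mathbb C^p$ and $w\in\mathbb C^m$, so that $\Lambda=\{z=0\}$. For $z\ne0$ the set $\{[z:w]:w\in\mathbb C^m\}$ is an affine space whose hyperplane at infinity is $\Lambda$. It cuts $M$ in
$$\gamma_z=\{w:[z:w]\in M\}.$$
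By Sard's theorem this is a transversal slice, hence an oriented closed curve, for $z$ in an open set of full measure. When $p=1$ it is just a dilate of $M$.

**Definition 2.1.** Let $T=T^+-T^-$ be a chain bounded by $M$, split into its positive and negative parts. For generic $z$ the slices of $T^\pm$ are analytic curves near infinity. Their intersection numbers $\ell^\pm$ with the hyperplane at infinity are the **sheet numbers** of $T$. We denote by $N(M,\Lambda)$ the minimum of $\ell^++\ell^-$ over all such $T$, and set $N(M,\Lambda)=\infty$ if there is none.

If $T$ meets $\Lambda$ in a finite set, then $\ell^\pm=T^\pm\cdot\Lambda$. We do not assume this.

**Main Problem.** Compute $N(M,\Lambda)$ from the moments of the curves $\gamma_z$. In particular, decide whether it is finite.

**Some History.** We shall use two existence theorems. A cycle $\gamma$ in $\mathbb C^m$ satisfies the **moment condition** if $\int_\gamma\omega=0$ for every polynomial holomorphic 1-form $\omega$.

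**Theorem 2.2** ([HL₁]). *Let $\gamma\subset\mathbb C^m$ be a finite disjoint union of oriented closed $C^1$ curves with integer multiplicities.*

(a) *If $\gamma$ satisfies the moment condition, it bounds a holomorphic 1-chain supported in its convex hull.*

(b) *Suppose a polynomial $u$ immerses $\gamma$ in $\mathbb C$ with normal crossings, and $\int_\gamma G\,du=0$ for every polynomial $G$. Then $\gamma$ satisfies the moment condition.*

Part (b) comes from [HL₁, §§6–7]. It is the case $\ell=0$ of [HL₃, Theorem 9.1], applied to the graph of $u$ over $\gamma$.

**Theorem 2.3** ([DH]; see also [Di₁], [S]). *Let $p>1$. Suppose that for all $\Pi$ in a non-empty open set of $m$-planes transversal to $M$, the curve $M\cap\Pi$ bounds a holomorphic 1-chain in $\Pi$. Then $M$ bounds a holomorphic $p$-chain in $\mathbb P^n$.*

We also use the following consequence of [HS] without comment: a sum of holomorphic 1-chains of finite mass is a holomorphic chain wherever its boundary vanishes.

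**The Moments.** For $\mu,\lambda\in\mathbb C^m$ and $i,j\ge1$ set
$$A_{ij}(z,\mu,\lambda)=\frac1{2\pi\sqrt{-1}\;ij}\int_{\gamma_z}(\mu\cdot w)^i\,d\big((\lambda\cdot w)^j\big).$$

**Lemma 2.4.** *The function $A_{ij}$ is a polynomial, homogeneous of degrees $i+j,\ i,\ j$ in $z,\ \mu,\ \lambda$. There are constants $C,R$ such that $M\subset\{|w|<R|z|\}$ and*
$$|A_{ij}|\le C\,(R|z||\mu|)^i(R|z||\lambda|)^j.\tag{2.1}$$

**Proof.** Only $p>1$ needs an argument. In a chart $z=(1,\xi)$ let $\varphi(\xi)=\int_{\gamma_z}\omega$, where $\omega$ is a holomorphic 1-form. This function is locally integrable. If $\psi$ is a test form of type $(p-1,p-2)$ in $\xi$, then $\int\varphi\,d\psi=\pm\int_M\psi\wedge d\omega$. This vanishes, since the integrand has type $(p+1,p-2)$. So $\varphi$ is holomorphic.

Since $\gamma_{cz}=c\gamma_z$, the function $A_{ij}$ is homogeneous in $z$, hence a polynomial. The length of $\gamma_z$ is integrable on $|z|\le2$, so the mean value inequality gives (2.1) after enlarging $R$. ∎

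## §3. Discussion of the Main Result.

Let $K_0=\mathbb C(z,\mu,\lambda)$. We use formal sums of monomials $x^iy^j$, $i,j\in\mathbb Z$, whose total degrees are bounded above and which have finitely many terms of each degree. Such a sum splits as
$$\varphi=\varphi_{++}+\varphi_{+-}+\varphi_{-+}+\varphi_{--}.$$
The two signs refer to the exponents of $x$ and $y$, and $+$ means $\geq0$. Put
$$E=\exp\Big(-\sum_{i,j\ge1}A_{ij}x^{-i}y^{-j}\Big)=1+\sum_{i,j\ge1}e_{ij}x^{-i}y^{-j}.$$
For a polynomial $f(x,y)$ define $\tilde f$ by the recursion
$$\tilde f=f-\big[(E-1)\tilde f\,\big]_{+-}.$$
This determines $\tilde f$ degree by degree, because multiplication by $E-1$ lowers degrees. It is the only series of the form $f+(\text{terms of type }{+-})$ with $(E\tilde f)_{+-}=0$.

**Definition 3.1.** The **moment matrix** of $M$ is the matrix, in the monomial basis, of the bilinear form
$$B(f,g)=\text{the coefficient of }x^{-1}y^{-1}\text{ in }gE\tilde f .$$
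Let $\mathcal P_a$ be the space of polynomials of degree $\le a$. Let $r(a,b)$ be the rank over $K_0$ of $B$ on $\mathcal P_a\times\mathcal P_b$, and put $r_k=r(k,k)$.

For monomials $f,g$, the entry $B(f,g)$ is a universal polynomial with rational coefficients in the $A_{ij}$ with $i+j\le\deg f+\deg g+2$.

**Theorem 3.2. (The Main Result.)** *For every $M$ and $\Lambda$ as in §2,*
$$\boxed{\;N(M,\Lambda)=\lim_{k\to\infty}\frac{r_k}{k}=\sup_{k\ge0}\frac{r_k}{k+\frac32}\;}$$
*where the value $\infty$ is allowed. In particular:*

1. *$M$ bounds a holomorphic $p$-chain if and only if $r_k/k$ is bounded along some sequence $k\to\infty$.*
2. *$M$ bounds a chain with $\ell^++\ell^-\le N$ if and only if, for every $k$, all minors of order greater than $N(k+\frac32)$ of $B$ on $\mathcal P_k\times\mathcal P_k$ vanish.*

**Theorem 3.3. (The Positive Case.)** *$M$ bounds a holomorphic $p$-chain which is positive near $\Lambda$ and has at most $\ell$ sheets there if and only if the $\binom{\ell+2}2$ columns $B(x^iy^j,\cdot)$, $i+j\le\ell$, are linearly dependent over $K_0$.*

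**Example 3.4. (Curves in $\mathbb P^2$.)** For a curve in $\mathbb C^2\subset\mathbb P^2$ one may take $z=1$ and $\mu\cdot w=w_1$, $\lambda\cdot w=w_2$ (Lemma 4.1). The matrix is then numerical. The case $\ell=0$ of Theorem 3.3 says that $E=1$, which is the classical moment condition. The case $\ell=1$ says that the three sequences
$$e_{ij},\qquad e_{i,j+1},\qquad e_{i+1,j}-\sum_{0<k<j}e_{1k}\,e_{i,j-k}\qquad(i,j\ge1)$$
are linearly dependent. Unlike [HL₃, Corollary 3.3], this needs no non-degeneracy assumption.

**Note 3.5.** The theorems also hold with $\mathbb P^n$ replaced by any projective manifold $X$ containing $M$. Indeed, the components of a chain which do not lie in $X$ have finite volume in $\mathbb P^n-X$. By Bishop's theorem [B] they form an algebraic cycle, which may be discarded.

**Note 3.6.** Theorem 10.1 of [HL₃] is stated for $C^1$ manifolds admitting a good projection, and such projections are supplied there for class $C^{2p-1}$. We need no good projection, but we assume class $C^2$ when $p>1$.

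## §4. The Line Bundle of a Moment Sequence.

In this section and the next, $K$ is either $\mathbb C$ or the algebraic closure of $K_0$, which is abstractly isomorphic to $\mathbb C$. The $A_{ij}$ are arbitrary elements of $K$.

Let $L$ be the line at infinity of the $(x,y)$-plane over $K$. Let $L_\kappa$ be the curve $\kappa L$, and $\widehat L$ the formal neighborhood of $L$. Put $t=1/x$ and $s=y/x$. We cover $L$ by $U_1=\{s\ne\infty\}$ and $U_2=\{s\ne0\}$, and write $o$ for the point $s=\infty$. The completed local ring at $o$ is $\widehat{\mathcal O}=K[[x/y,1/y]]$.

Sections of $\mathcal O(a)$ on $\widehat L$ over $U_1$ are the series of degree $\le a$ with no negative powers of $y$. Over $U_2$ they are those with no negative powers of $x$. On $L_\kappa$ one computes modulo terms of degree $\le a-\kappa$. Let $\mathcal L$ be the line bundle whose sections are pairs $(F_1,F_2)$, defined over $U_1,U_2$, with $F_1=EF_2$. It is trivial on $L$.

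**Lemma 4.1.** *The bundle $\mathcal L$ depends only on the linear functional $x^{i-1}y^{j-1}dx\wedge dy\mapsto A_{ij}$, and not on the linear coordinates $x,y$.*

**Proof.** The bundle is the exponential of the class of $-\sum A_{ij}x^{-i}y^{-j}$ in $H^1(L_\kappa,\mathcal O)$. By Serre duality this space is dual to the forms $h\,dx\wedge dy$ with $\deg h\le\kappa-3$. The pairing is the coefficient of $x^{-1}y^{-1}$ in the product, and it is independent of coordinates. ∎

**Lemma 4.2.** *For $a,b\ge0$ and $\kappa=a+b+3$,*
$$H^0(L_\kappa,\mathcal L(a))\cong\{f\in\mathcal P_a:B(f,\mathcal P_b)=0\}.$$
*Restriction to $L$ takes $f$ to its part of degree $a$. Likewise $H^0(\widehat L,\mathcal L(a))\cong\{f\in\mathcal P_a:B(f,\cdot)=0\}$. If $r'$ denotes the rank function of $1/E$, then $r'(b,a)=r(a,b)$.*

**Proof.** Let $f$ be the polynomial part of $F_2$. We need $EF_2$ to have no negative powers of $y$ in degrees $\ge-b-2$. For the terms of type $+-$ this says that $F_2=\tilde f$. For those of type $--$ it then says that $B(f,\mathcal P_b)=0$.

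The dualizing sheaf of $L_\kappa$ is $\mathcal O(\kappa-3)$. So Riemann–Roch gives
$$h^0(\mathcal L(a))-h^0(\mathcal L^{-1}(b))=\dim\mathcal P_a-\dim\mathcal P_b,$$
which is the last assertion. ∎

**Definition 4.3.** A **solution of type $(\ell^+,\ell^-)$**, on $\widehat L$ or on $L_\kappa$, is a pair of effective Cartier divisors $D^\pm$, meeting $L$ properly in $\ell^\pm$ points, such that
$$\mathcal L(\delta)\cong\mathcal O(D^+-D^-),\qquad\delta=\ell^+-\ell^-.$$

Suppose that $D^\pm$ miss $o$. By Weierstrass preparation they are defined by monic polynomials $P,Q$ in $y$, of degrees $\ell^\pm$, with $t^{\ell^+}P$ and $t^{\ell^-}Q$ in $K[[t]][s]$. Let $c_j\in x^jK[[1/x]]$ be the $j$th power sum of the roots of $P$ minus that of $Q$. Then
$$y^{-\delta}P/Q=\exp\Big(-\sum_{j\ge1}c_jy^{-j}/j\Big).$$

**Lemma 4.4.** *The pair $D^\pm$ is a solution on $\widehat L$ if and only if*
$$\text{the coefficient of }x^{-i}\text{ in }c_j\text{ is }jA_{ij}\qquad\text{for all }i,j\ge1.\tag{4.1}$$
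*In that case $P/Q=y^\delta EU$ with $U$ a unit of $\widehat{\mathcal O}$. On $L_\kappa$ the condition is (4.1) for $i+j<\kappa$.*

**Proof.** Over $U_1$, a meromorphic section of $\mathcal L(\delta)$ with divisor $D^+-D^-$ is a constant multiple of $uP/Q$, where $u\in1+tK[s][[t]]$. The requirement at $o$ is that $y^{-\delta}uP/(QE)$ be a unit of $\widehat{\mathcal O}$. Take logarithms. The series $\log u$ has type $-+$, while $\log(y^{-\delta}P/(QE))$ has only negative powers of $y$ and has degree $\le0$. The requirement therefore says that $u=1$ and that the latter series has no terms of type $--$. This is (4.1). ∎

In the language of [HL₃], condition (4.1) describes a difference of two Newton hierarchies.

## §5. A Kronecker Theorem in Two Variables.

**Theorem 5.1.** (a) *If there is a solution of type $(\ell^+,\ell^-)$ on $\widehat L$, then for all $a,b\geq0$*
$$r(a,b)\le\ell^+(a+\tfrac32)+\ell^-(b+\tfrac32).$$

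(b) *If $N$ is an integer and $\liminf r_k/k<N+1$, there is a solution on $\widehat L$ with $\ell^++\ell^-\le N$.*

**Proof of (a).** Let $\sigma$ be a meromorphic section of $\mathcal L(\delta)$ with divisor $D^+-D^-$, and put $\kappa=a+b+3$. If $a-\delta\ge\kappa$, then $\ell^-\ge b+3$, and the bound follows from $r(a,b)\le\dim\mathcal P_b$.

Otherwise forms of degree $a-\delta$ restrict injectively to $L_\kappa$. If such a form $h$ vanishes on the scheme $D^-\cap L_\kappa$, which has length $\kappa\ell^-$, then $h\sigma$ is a section of $\mathcal L(a)$ on $L_\kappa$. By Lemma 4.2,
$$r(a,b)\le\dim\mathcal P_a-\dim\mathcal P_{a-\delta}+\kappa\ell^-\le\delta(a+\tfrac32)+\kappa\ell^-.$$
This is the stated bound. ∎

For (b) we use a theorem of Davis. Let $Z\subset\mathbb P^2$ be a zero-dimensional subscheme with saturated homogeneous ideal $J$. Its **Castelnuovo function** is the first difference of its Hilbert function:
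$$C(d)=d+1-\dim J_d+\dim J_{d-1}.$$

**Theorem 5.2** ([Da]; see also [GLS]). *The function $C$ is non-increasing on the set of $d$ with $J_d\neq0$. If $J_d\ne0$ and $C(d)=C(d+1)=e>0$, then the forms in $J_d$ have a common factor $h$ of degree $e$.*

In this situation, the residual scheme $Z'$ defined by $J:h$ satisfies
$$\operatorname{length}Z'=\dim\mathcal P_{d-e}-\dim J_d.\tag{5.1}$$
Indeed $J_i=h\,(J:h)_{i-e}$ for $i\le d$. So the Castelnuovo function of $Z'$ takes the value $C(d)-e=0$ at $d-e$, and its Hilbert function has reached the length there.

Call a regular or meromorphic section on $L_\kappa$ **primitive** if its restriction to $L$ is not identically zero.

**Lemma 5.3.** *Let $G$ be a primitive meromorphic section of $\mathcal L(\delta)$ on $L_\kappa$. Suppose that $\mathcal I_{Z'}G$ is regular, where $Z'$ is a zero-dimensional scheme. Then for each $1\le j\le\kappa$ there is a solution on $L_j$ with $\ell^+-\ell^-=\delta$ and*
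$$(\kappa-j+1)\,\ell^-\le\operatorname{length}Z'.$$

**Proof.** Choose coordinates so that $G$ is regular and invertible at $o$, and regard $G$ as an element of $K(s)[t]/t^\kappa$. Its polar part generates a $K[s,t]$-submodule $\mathcal M$ of $(K(s)/K[s])[t]/t^\kappa$, of length at most that of $Z'$.

Filter $\mathcal M$ by the order in $t$, and let $d_0,\dots,d_{\kappa-1}$ be the dimensions of the graded pieces. Multiplication by $t$ embeds each piece in the next. Hence $(\kappa-j+1)d_{j-1}\le\operatorname{length}Z'$.

The image of $\mathcal M$ modulo $t^j$ is a cyclic module of finite length. The kernel of $t$ on it has dimension $d_{j-1}$, and therefore so does the cokernel. So its annihilator contains an element $Q$ whose reduction modulo $t$ is a monic polynomial in $s$ of degree $d_{j-1}$. Then $QG$ is regular modulo $t^j$. The divisors of $QG$ and $Q$ on $L_j\cap U_1$ are the required solution. ∎

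**Proof of Theorem 5.1(b).** Choose $c>0$ and $0<\epsilon<\frac14$ such that $c<(1-2\epsilon)(N+1)$ and $r_k\le ck$ for infinitely many $k$. Fix $j$, and let $k$ be a large integer with $r_k\le ck$. Terms written $O(1)$ are bounded independently of $k$.

*Step 1: a zero-dimensional scheme.* If $\mathcal L(a)$ has no primitive section on $L_{a+k+3}$, then $r(a,k)-r(a-1,k)=a+1$ by Lemma 4.2. This can happen for at most $2c$ integers $a\in[k/2,k]$. The same holds for $\mathcal L^{-1}$, since $r'(k,k)=r_k$. We can therefore choose
$$(1-2\epsilon)k\le a_0\le(1-\epsilon)k,\qquad\kappa=a_0+k+3,$$
so that $\mathcal L^{-1}(a_0)$ and $\mathcal L(a_0)$ have primitive sections $F$ and $F'$ on $L_\kappa$. Let $Z\subset L_\kappa\subset\mathbb P^2$ be the zero scheme of $F$, and $J$ its ideal.

For $a_0\le a\le k$ put $b=a_0+k-a$ and $\varrho(a)=r(a,b)$. Then $a_0\le b\le k$, so $0\le\varrho(a)\le ck$. Since $a+a_0<\kappa$, forms of degree $a+a_0$ are the same as sections of $\mathcal O(a+a_0)$ on $L_\kappa$. Hence
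$$J_{a+a_0}=F\cdot H^0(L_\kappa,\mathcal L(a)),\qquad\dim J_{a+a_0}=\dim\mathcal P_a-\varrho(a).$$
This space contains multiples of $FF'$ which are non-zero on $L$. For $a_0<a\le k$ we obtain
$$C(a+a_0)=a_0+\varrho(a)-\varrho(a-1).$$

*Step 2: a meromorphic section.* By Theorem 5.2 the function $\varrho$ is concave on $[a_0,k]$. This interval has length at least $\epsilon k$, and $0\le\varrho\le ck$ on it. So the differences $\varrho(a)-\varrho(a-1)$ are $O(1)$ on its middle third. They are monotone integers, so two consecutive ones are equal:
$$\varrho(a)-\varrho(a-1)=\varrho(a+1)-\varrho(a)=\delta=O(1).$$
By Theorem 5.2, $J_{a+a_0}$ has a common factor $h$ of degree $a_0+\delta$, which is non-zero on $L$. Thus $G=h/F$ is a primitive meromorphic section of $\mathcal L(\delta)$, and $\mathcal I_{Z'}G$ is regular. By (5.1),
$$\operatorname{length}Z'=\dim\mathcal P_{a-\delta}-\dim\mathcal P_a+\varrho(a)=\varrho(a)-\delta a+O(1).$$

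Lemma 5.3 now gives a solution on $L_j$ with $(a+b+4-j)\ell^-\le\varrho(a)-\delta a+O(1)$. In particular $\ell^-=O(1)$, and therefore
$$\ell^+a+\ell^-b\le ck+O(1).$$
Since $a,b\ge(1-2\epsilon)k$ and $k$ is large, $\ell^++\ell^-\le N$.

*Step 3: passage to the limit.* We have such a solution on every $L_j$, and one type occurs for infinitely many $j$. By Lemma 4.1 we may choose coordinates in which all these countably many solutions miss $o$.

For this type, (4.1) is a system of polynomial equations in the countably many coefficients of $P$ and $Q$. Every finite subsystem is solvable, so the equations lie in a maximal ideal. Its residue field has countable dimension over the uncountable algebraically closed field $K$, and so equals $K$. This gives a solution on $\widehat L$. ∎

## §6. The Minimal Solution.

From now on $K$ is the algebraic closure of $K_0$ and the $A_{ij}$ are the moments of $M$. Assume that a solution on $\widehat L$ exists. Cancelling common components, we regard solutions as divisors $D=D^+-D^-$. The irreducible divisors on $\widehat L$ other than $L$ will be called **branches**.

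By a theorem of Hironaka and Matsumura [HM, Theorem 3.3], every formal meromorphic function on $\widehat L$ is a rational function on $\mathbb P^2$. So the solutions are obtained from any one of them by adding integer combinations of algebraic curves other than $L$.

**Lemma 6.1.** *Let $\alpha,\beta>0$ have irrational ratio. There is a unique solution $D$ minimizing $\alpha\ell^++\beta\ell^-$. Every irreducible algebraic curve $X\ne L$ has a branch which does not occur in $D$.*

**Proof.** A branch lies on at most one irreducible algebraic curve, so we may minimize for each $X$ separately. Suppose the branches $\mathfrak b$ of $X$ have multiplicities $n_{\mathfrak b}$ in some solution. After adding $cX$ they contribute
$$\sum_{\mathfrak b}(\mathfrak b\cdot L)\max\{\alpha(n_{\mathfrak b}+c),\,-\beta(n_{\mathfrak b}+c)\}.$$
As a function of real $c$ this is proper, convex and piecewise linear, and none of its slopes is zero. So it has a unique minimum, at one of the integers $c=-n_{\mathfrak b}$. ∎

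Fix such weights and call $D$ the **minimal solution**.

The divisor $D$ misses $o$. Indeed, for all but finitely many $c\in\mathbb C$ it misses the corresponding point for the coordinates $(x+cy,y)$. In these coordinates the moments are $A_{ij}(z,\mu+c\lambda,\lambda)$. They are carried to the $A_{ij}(z,\mu,\lambda)$ by an automorphism of $K$, which takes minimal solution to minimal solution.

By uniqueness $D$ is also invariant under $\operatorname{Gal}(K/K_0)$, so the coefficients of $P$ and $Q$ lie in $K_0((1/x))$. Write
$$P/Q=\prod_\nu(y-f_\nu)^{n_\nu},\qquad n_\nu\ne0,$$
where the $f_\nu$ are distinct Puiseux series in $1/x$, of degree $\le1$ in $x$. The partial derivatives in $z,\mu,\lambda$ extend to $K$ and act on the coefficients of these series.

We must show that these plane branches are projections of branches in $\mathbb C^m$. Polynomial dependence of the power sums on $\lambda$ would not be enough, as the roots $\pm\sqrt{\lambda_1\lambda_2}$ show. We use a differential equation instead. For $v\in\mathbb C^m$ let $\partial_\mu,\partial_\lambda$ be the derivatives in the direction $v$, and put
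$$\mathcal J=\partial_\mu\partial_y-\partial_\lambda\partial_x .$$
This is a form of John's operator [J] on the space of lines.

**Lemma 6.2.** *Let $\mathcal D$ be one of the operators*
$$\mathcal J^2,\qquad\lambda\cdot\nabla_\lambda+y\partial_y,\qquad\mu\cdot\nabla_\mu+x\partial_x,\qquad z\cdot\nabla_z+x\partial_x+y\partial_y.$$
*Then $\mathcal D\log(y-f_\nu)$ has no pole at $y=f_\nu$.*

**Proof.** We first check that $\mathcal D\log E=0$. For the last three operators this is the homogeneity in Lemma 2.4. For $\mathcal J^2$, put $X=\mu\cdot w$, $Y=\lambda\cdot w$, $u=v\cdot w$ and $\varphi=1/((x-X)(y-Y))$. Let $S$ be a 2-chain in $\mathbb C^m$ with boundary $\gamma_z$. For large $x,y$,
$$-2\pi\sqrt{-1}\,\log E=\int_S\varphi\,dX\wedge dY.$$
Since $\partial_\mu\varphi=-u\,\partial_x\varphi$ and $\partial_\lambda\varphi=-u\,\partial_y\varphi$, we have
$$\mathcal J\varphi=0,\qquad\mathcal J(\varphi\,dX\wedge dY)=d\varphi\wedge du,$$
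where $d$ is taken in $w$. Hence $\mathcal J^2\log E=0$.

Now $\Phi=\mathcal D\log(P/Q)$ is meromorphic over $U_1$, with poles only on $D$ and $L$. By Lemma 4.4, $\Phi=\mathcal D(\delta\log y+\log U)$, which lies in $\widehat{\mathcal O}$. So $\Phi$ is a formal meromorphic function on $\widehat L$, and hence a rational function. A polar curve other than $L$ would have all its branches in $D$, contrary to Lemma 6.1. So $\Phi$ is a polynomial. The lemma follows because the $f_\nu$ are distinct. ∎

**Proposition 6.3.** *Each root has the form $f_\nu=\lambda\cdot g_\nu(x;z,\mu)$, where the vector $g=g_\nu$ is independent of $\lambda$. It is homogeneous of degree one in $(x,z)$, and its components $g^k$ satisfy*
$$\mu\cdot g=x,\qquad\frac{\partial g}{\partial\mu_k}+g^k\frac{\partial g}{\partial x}=0\qquad(k=1,\dots,m).\tag{6.1}$$

**Proof.** Write $f=f_\nu$ and $F=y-f$, and denote derivatives by subscripts. Put $q=f_\mu+f_xf_\lambda$ and $h=f_{x\lambda}$. Direct computation gives $\mathcal J\log F=qF^{-2}+hF^{-1}$ and, for $c$ independent of $y$,
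$$\mathcal J(cF^{-k})=-k(k+1)cq\,F^{-k-2}-k\,(c_\mu+c_xf_\lambda+c_\lambda f_x+ch)F^{-k-1}-c_{x\lambda}F^{-k}.$$
The coefficient of $F^{-4}$ in $\mathcal J^2\log F$ is $-6q^2$, so $q=0$ by Lemma 6.2. The coefficient of $F^{-2}$ then gives
$$h_\mu+h_xf_\lambda+h_\lambda f_x+h^2=0.$$
On the other hand, $0=q_{x\lambda}$ is the sum of this expression and $f_{xx}f_{\lambda\lambda}$. Hence $f_{xx}f_{\lambda\lambda}=0$.

If $f_{xx}=0$, then $y=f$ is a line whose only branch occurs in $D$, contrary to Lemma 6.1. So $f_{\lambda\lambda}=0$ for every direction $v$, and $g=\nabla_\lambda f$ is independent of $\lambda$.

The other three operators give
$$\lambda\cdot\nabla_\lambda f=f,\qquad\mu\cdot\nabla_\mu f+xf_x=0,\qquad z\cdot\nabla_zf+xf_x=f.$$
The first says that $f=\lambda\cdot g$, and the third is the homogeneity. The equations $q=0$ are the differential equations in (6.1). Combined with the second identity they give $f_x(\mu\cdot g-x)=0$, and $f_x\neq0$. ∎

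## §7. Curves in $\mathbb P^n$.

Our goal in this section and the next is the following.

**Theorem 7.1.** *If the minimal solution has type $(\ell^+,\ell^-)$, then $M$ bounds a holomorphic $p$-chain with sheet numbers $\ell^\pm$. If $\ell^-=0$, the chain can be taken positive near $\Lambda$.*

We begin with convergence, for arbitrary $p$. Let $\mathcal A$ be the $\mathbb C$-algebra generated by $t$, the coordinates of $z,\mu,\lambda$, and the series $\sum_iA_{ij}t^i$, $j\geq1$. By (2.1) its elements are holomorphic on the domain
$$R\,|t||z||\mu|<1,\qquad\lambda\in\mathbb C^m.\tag{7.1}$$

By (4.1) every $c_j$ lies in the fraction field of $\mathcal A$. So do the coefficients of the expansion of $P/Q$ in $1/y$. Since $P$ and $Q$ are monic and coprime, their coefficients are the unique solution of a linear system over this field, and so belong to it.

For $k\ne0$ let $P_k=\prod_{n_\nu=k}(y-f_\nu)$. These are the factors in the square-free decompositions of $P$ and $Q$, so they too are defined over this field. Choose $0\ne\Delta\in\mathcal A$ with
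$$H_k(t,y;z,\mu,\lambda)=\Delta P_k\in\mathcal A[y]\qquad\text{for all }k.$$
Give $z$ and $y$ weight $1$, and $t$ weight $-1$. By Proposition 6.3 each $P_k$ is homogeneous. Replacing $\Delta$ by one of its homogeneous components, we may assume that each $H_k$ is homogeneous.

Choose a point $(z_0,\mu_0,\lambda_0)$ at which the lowest coefficients in $t$ of $\Delta$ and of the discriminant of $\prod P_k$ are defined and non-zero. We also require the slice $\gamma_{z_0}$ to be transversal. For parameters near this point and for large $|x|$, we have $\Delta\ne0$ and the roots are distinct. Their Puiseux expansions converge and depend holomorphically on the parameters. These are the series $f_\nu=\lambda\cdot g_\nu$.

The maps $x\mapsto g_\nu(x;z,\mu)$ with $n_\nu=k$ parameterize a curve $\mathcal C_{z,k}$ near infinity in $\mathbb C^m$. On it $\mu\cdot w=x$ and $|w|=O(|x|)$. So the chain $\mathcal C_z=\sum_kk\,\mathcal C_{z,k}$ has sheet numbers $\ell^\pm$.

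**Lemma 7.2.** *For $z$ near $z_0$, the germ at infinity of each $\mathcal C_{z,k}$ does not depend on $\mu$ near $\mu_0$. For large $\rho$ the cycle*
$$\gamma_z-\partial\big(\mathcal C_z\cap\{|w|>\rho\}\big)$$
*satisfies the moment condition.*

**Proof.** Let $w=g(x;z,\mu_0)$ with $|x|$ large, and put $\psi(\mu)=g(\mu\cdot w;z,\mu)-w$. Then $\psi(\mu_0)=0$, and (6.1) gives the linear system $\partial\psi/\partial\mu_k=-\psi^k\,\partial g/\partial x$. So $\psi\equiv0$, which proves the first assertion.

By (4.1) with $i=1$, the cycle annihilates $(\lambda\cdot w)^jd(\mu\cdot w)$ for all $j$ and all $(\mu,\lambda)$ near $(\mu_0,\lambda_0)$. These forms span the polynomial 1-forms. ∎

**Proof of Theorem 7.1 for $p=1$.** Identify $M$ with $\gamma_{z_0}$. By Theorem 2.2(a), the cycle in Lemma 7.2 bounds a chain $S$ with compact support in $\mathbb C^n$. Then $M$ bounds $S+\mathcal C_{z_0}\cap\{|w|>\rho\}$, which agrees with $\mathcal C_{z_0}$ near $\Lambda$. ∎

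## §8. Boundaries of Higher Dimension.

Let $p>1$. We first assemble the germs $\mathcal C_z$ into a chain near all of $\Lambda$. Put $W=\{R|z|<|w|\}$.

**Lemma 8.1.** *There is a holomorphic $p$-chain $T_1$ in $W$ with the following property. Over directions near $z_0$, and for $|w|/|z|$ large, it is the smooth chain swept out by the $\mathcal C_z$. If $\ell^-=0$, then $T_1$ is positive.*

**Proof.** Call $\mu$ *admissible* for $[z:w]\in W$ if $R|z||\mu|<|\mu\cdot w|$. The admissible $\mu$ form a non-empty connected open set. Let $Y_k$ be the set of $[z:w]\in W$ such that
$$H_k\big(1/(\mu\cdot w),\ \lambda\cdot w;\ z,\mu,\lambda\big)=0\qquad\text{for all }\lambda\text{ and all admissible }\mu.$$
This makes sense by (7.1) and the homogeneity of $H_k$. By the identity principle it is enough to test $(\mu,\lambda)$ in any small ball with $\mu$ admissible, and the same ball serves for all nearby points. Thus $Y_k$ is an analytic subset of $W$.

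Let $z$ be near $z_0$ and $|w|$ large. If $w\in\mathcal C_{z,k}$, then by Lemma 7.2 the equation holds for all $(\mu,\lambda)$ near $(\mu_0,\lambda_0)$. So $[z:w]\in Y_k$.

Conversely, let $[z:w]\in Y_k$. Fix a basis of $\mathbb C^m$ consisting of vectors near $\mu_0$. For one of its members $\mu$, the number $|\mu\cdot w|$ is comparable to $|w|$. Hence $\Delta\ne0$ for $\lambda$ near $\lambda_0$. For each such $\lambda$ we get $\lambda\cdot w=\lambda\cdot g_\nu(\mu\cdot w;z,\mu)$ for some $\nu$ with $n_\nu=k$. There are finitely many $\nu$, so $w=g_\nu$ for one of them, and $w\in\mathcal C_{z,k}$.

Now let $T_1$ be the sum over $k$ of $k$ times the $p$-dimensional part of $Y_k$. ∎

Theorem 2.3 requires an open set of slices, while so far we control only those through $\Lambda$. The next lemma bridges this gap.

**Lemma 8.2.** *Let $O\subset\mathbb C^{p-1}$ be a neighborhood of $\xi_0$. Let $\Gamma\subset O\times\mathbb C^m$ be an oriented maximally complex $C^2$ submanifold of dimension $2p-1$, with integer multiplicities. Suppose that $\Gamma\to O$ is a proper submersion whose fibres satisfy the moment condition. Then so do the curves*
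$$\gamma(\xi,F)=\{w:(\xi+F(w),w)\in\Gamma\},$$
*for all $\xi$ near $\xi_0$ and all small polynomial maps $F:\mathbb C^m\to\mathbb C^{p-1}$ of degree $\le2$.*

**Proof.** Let $(\zeta,w)$ be the coordinates on $O\times\mathbb C^m$. For a polynomial 1-form $\omega$ in $w$, put $I(\xi,F;\omega)=\int_{\gamma(\xi,F)}\omega$. As in Lemma 2.4, this is holomorphic in $\xi$.

Fix $F^0$, and let $\Sigma\subset\Gamma$ be the preimage of a small torus about $\xi$ under the map $\zeta-F^0(w)$. For $F$ near $F^0$ we have, with the appropriate orientation,
$$I(\xi,F;\omega)=(2\pi\sqrt{-1})^{1-p}\int_\Sigma\omega\wedge\bigwedge_{i=1}^{p-1}\frac{d(\zeta_i-F_i(w))}{\zeta_i-F_i(w)-\xi_i}.\tag{8.1}$$
With the cycle belonging to $F$ in place of $\Sigma$, this is Cauchy's formula. The two cycles are homologous in $\Gamma$ away from the poles. The integrand is closed there, because forms of type $(p+1,0)$ vanish on $\Gamma$. This proves (8.1), and shows that $I$ is holomorphic in $(\xi,F)$.

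Suppose inductively that $I$ vanishes whenever $F_k=\dots=F_{p-1}=0$, and let $F^0$ be such a map. Let $F$ be obtained from $F^0$ by taking $au$ as its $k$th component, where $u$ is a polynomial of degree $\le2$ and $a\in\mathbb C$ is small. For $\omega=G\,du$, the term $a\,du$ drops out of the numerator in (8.1). Expanding the denominator gives
$$I(\xi,F;G\,du)=\sum_{j\ge0}\frac{a^j}{j!}\,\frac{\partial^j}{\partial\xi_k^j}\,I(\xi,F^0;u^jG\,du)=0.$$

Now fix $\xi$. A polynomial of degree $\le2$ can be given arbitrary values at any three points, or an arbitrary derivative at one point. By transversality, a generic $u$ therefore immerses the $C^2$ curve $\gamma(\xi,F^0)$ with normal crossings. This property persists on $\gamma(\xi,F)$ for nearby $u$ and small $a$.

By Theorem 2.2(b), $I(\xi,F;\omega)=0$ for all $\omega$ when $F_k$ lies in some non-empty open set. By analyticity this holds for all small $F_k$, which completes the induction. ∎

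**Proof of Theorem 7.1 for $p>1$.** We may assume $z_0=(1,\xi_0)$, and we use the chart $z=(1,\xi)$.

*Step 1: existence of a chain.* For large $\rho$ let $T_2$ be the restriction of $T_1$ to $\{\rho|z|<|w|\}$. Over a small neighborhood of $\xi_0$, the cycle $\Gamma=M-\partial T_2$ satisfies the hypotheses of Lemma 8.2, by Lemmas 7.2 and 8.1.

The $m$-planes $\Pi$ near the slice through $z_0$ have equations $\zeta=\xi+F(w)$ with $F$ linear and small. They are transversal to $M$, and their parts in $\{|w|\le\rho|z|\}$ lie over that neighborhood. By Lemma 8.2 and Theorem 2.2(a), $\Gamma\cap\Pi$ bounds a chain $S_\Pi$ in the affine part of $\Pi$. These chains all avoid a fixed tube $W'=\{\rho'|z|<|w|\}$ with $\rho'>\rho$.

Let $\mathcal U$ be a non-empty open set of these planes which meet $T_2$ properly. For $\Pi\in\mathcal U$, the curve $M\cap\Pi$ bounds $S_\Pi+T_2\cap\Pi$. By Theorem 2.3, $M$ bounds a holomorphic $p$-chain $T$.

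*Step 2: correction by an algebraic cycle.* We show that the chain $T'=T-T_1$ in $W'$ is the restriction of an algebraic cycle. For almost every $\Pi\in\mathcal U$, the chains $T\cap\Pi$ and $S_\Pi+T_2\cap\Pi$ have the same boundary. Hence
$$T'\cap\Pi\ \text{ is the restriction to }W'\text{ of an algebraic 1-cycle.}\tag{8.2}$$

The tube $W'$ is the union of the connected family of $(n-p)$-planes $\{z=Aw\}$, $\|A\|<1/\rho'$. Let $V$ be any irreducible $p$-dimensional subvariety of $W'$. The members of the family which meet $V$ form an analytic set, by the proper mapping theorem. This set has interior, since some member is transversal to $V$ at a regular point. So $V$ meets every member. In particular $T'$ has finitely many components. Moreover, if the planes in $\mathcal U$ were taken close enough to the slice through $z_0$, each of them contains a member of the family, and so meets $V$.

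Let $V$ be a component of $T'$, and take a regular point of $V$ at which a generic $\Pi\in\mathcal U$ is transversal. Projection from a generic $(n-p-1)$-plane in $\Pi$ exhibits $V$ locally as a graph over $\mathbb P^p$. It carries $\Pi$ to a line, and nearby lines pull back to planes in $\mathcal U$. Choose generic affine coordinates on $\mathbb P^p$ whose axes are all close to this line.

By (8.2), the graphing functions are algebraic on almost every line parallel to an axis. They are then algebraic on every such line, since the existence of a relation of given degree is an analytic condition. Separately algebraic holomorphic functions are algebraic [BM, Ch. IX]. So $V$ lies in an irreducible algebraic variety $X$ of dimension $p$.

By Bertini's theorem, $X\cap\Pi$ is a reduced irreducible curve for generic $\Pi$. Every component of $X\cap W'$ meets $\Pi$. So (8.2) shows that all these components have the same multiplicity $n_X$ in $T'$. Thus $T'=\sum n_XX$ in $W'$.

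The chain $T-\sum n_XX$ has boundary $M$ and equals $T_1$ near $\Lambda$. ∎

## §9. The General Result.

It remains to record the necessity of the conditions and to combine the preceding results.

**Lemma 9.1.** *If $M$ bounds a chain with sheet numbers $\ell^\pm$, then for almost every $(z,\mu,\lambda)$ the complex numbers $A_{ij}(z,\mu,\lambda)$ admit a solution of type $(\ell^+,\ell^-)$.*

**Proof.** For almost every $z$ the slice of the chain has boundary $\gamma_z$. For generic $\mu$, the function $x=\mu\cdot w$ satisfies $|w|=O(|x|)$ on this slice near infinity. There the slice consists of branches $w=g_\nu(x)$ with multiplicities $n_\nu$. By Stokes' theorem,
$$\int_{\gamma_z}x^{i-1}(\lambda\cdot w)^j\,dx=-\oint_{|x|=\rho}x^{i-1}\sum_\nu n_\nu(\lambda\cdot g_\nu)^j\,dx$$
for large $\rho$. This is (4.1) for the polynomials $P,Q$ whose roots are the $\lambda\cdot g_\nu$. ∎

**Proof of Theorem 3.2.** The minors of $B$ are polynomials in $(z,\mu,\lambda)$. So Lemma 9.1 and Theorem 5.1(a) give
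$$r_k\le N(M,\Lambda)\,(k+\tfrac32)\qquad\text{for all }k.$$

Conversely, suppose $\liminf r_k/k<N+1$. By Theorem 5.1(b) there is a solution over $K$ with $\ell^++\ell^-\le N$. If $\beta/\alpha$ is close to $1$, the minimal solution also satisfies this inequality. Theorem 7.1 then gives $N(M,\Lambda)\le N$. Hence $\liminf r_k/k\ge N(M,\Lambda)$, and the theorem follows. ∎

**Proof of Theorem 3.3.** By Lemma 4.2, the columns are dependent exactly when $\mathcal L(\ell)$ has a non-zero section on $\widehat L$. Removing a multiple of $L$ from its divisor, we see that this is equivalent to the existence of a solution of type $(\ell',0)$ with $\ell'\le\ell$.

If $M$ bounds a chain of the stated kind, Lemma 9.1 shows that the maximal minors of these columns vanish almost everywhere, hence identically. Conversely, if the columns are dependent, take $\beta/\alpha>\ell$. The minimal solution then has $\ell^-=0$ and $\ell^+\le\ell$, and Theorem 7.1 applies. ∎

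## §10. Sharpness.

**Theorem 10.1.** *Let $\psi(k)\to\infty$. There is a connected real analytic curve $\gamma\subset\mathbb C^2$ which bounds no holomorphic chain in $\mathbb P^2$, although $r_k\le k\psi(k)$ for infinitely many $k$. Moreover, any finite set of its moments agrees with the corresponding moments of a curve which does bound.*

**Proof.** Put $J_1=1$. Choose increasing integers $k_\nu\ge2$ and $J_\nu$ recursively so that
$$\psi(k_\nu)\ge2J_\nu,\qquad J_{\nu+1}>(2k_\nu+2)J_\nu.$$
Let
$$f(x)=\sum_{\nu\ge1}\frac{x^{(-1)^\nu J_\nu}}{J_\nu!},$$
and let $f_\nu$ be the $\nu$th partial sum. Let $\gamma$ and $\gamma^\nu$ be the graphs of $f$ and $f_\nu$ over the unit circle.

Suppose $i+j\le2k_\nu+2$. A product of $j$ terms of $f$ whose largest index is $\nu'>\nu$ has an exponent of modulus at least $J_{\nu'}-(j-1)J_{\nu'-1}>i$. So $x^{-i}$ has the same coefficient in $f^j$ and $f_\nu^j$. Thus $\gamma$ and $\gamma^\nu$ have the same $A_{ij}$ in this range.

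The curve $\gamma^\nu$ bounds the graph of $f_\nu$ over the unit disk, which has at most $J_\nu$ sheets at infinity. By Theorem 3.2,
$$r_{k_\nu}\le J_\nu(k_\nu+\tfrac32)\le k_\nu\psi(k_\nu).$$

Suppose $\gamma=\partial T$. Adding to $T$ the graph of $f$ over $1<|x|<2$ gives a holomorphic chain near $\gamma$. So $T$ contains an open piece of the graph of $f$ on one side of $\gamma$. It therefore contains the whole graph over $0<|x|<1$ or over $|x|>1$. Both graphs have infinite area, since $f$ has essential singularities at $0$ and $\infty$. This contradicts the finiteness of the mass of $T$. ∎

## §11. The Relation to Dolbeault–Henkin and Walker.

The differential equation in (6.1) is the shock equation of [DH]. There, solutions of it must be supplied in order to apply the criterion. Here they are produced from the rank condition. Theorem 2.3 enters our proof, and in return we obtain a version of it which uses only slices through one fixed $\Lambda$, and only their plane projections.

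**Corollary 11.1.** *Suppose that for all $(z,\mu,\lambda)$ in a set of positive measure, the image of $\gamma_z$ under $w\mapsto(\mu\cdot w,\lambda\cdot w)$ bounds a holomorphic 1-chain in $\mathbb P^2$. Then $M$ bounds a holomorphic $p$-chain.*

**Proof.** On a subset of positive measure these chains have at most $N$ sheets, for a fixed $N$. By Stokes' theorem as in Lemma 9.1, together with Lemma 4.1 and Theorem 5.1(a), the minors in Theorem 3.2(2) vanish on this subset. So they vanish identically. ∎

The closest precedent for Theorem 3.3 is [Wa₁]. For plane curves, Walker characterizes sums of shock waves of bounded degree by explicit partial differential equations. In that case Theorem 3.3 may be viewed as an algebraic form of such an elimination. In [Wa₂] he treats curves in a product of two Riemann spheres by a Cauchy-type integral. In [Wa₃] he treats curves in line bundles over $\mathbb P^1$ by a rationality condition on a generating function of the moments. For positive bundles that condition holds modulo unknown polynomials, as (4.1) does.

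Finally, $E$ is a complexified form of the exponential transform of Carey and Pincus [CP]. Putinar's characterization of quadrature domains by the finite rank of that transform (see [GP]) is a forerunner of Theorem 5.1. For general boundaries, finite rank of the coefficients of $E$ is replaced by linear growth of the rank of $B$.
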